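\documentclass[reqno,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\D{{\mathbb D}}
\def\C{{\mathbb C}}
\def\M{{\mathcal M}}
\def\V{{\mathcal V}}

\begin{document}

\title{Global simply connected Hele-Shaw flow\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gustafsson and Lin showed, assuming a conjecture on free boundaries, that every normalized function analytic on the closed unit disk is the initial value of a weak Hele-Shaw evolution which stays simply connected for all time on a suitable branched covering surface of the plane. We give a simpler proof, which does not assume the conjecture.

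The conjecture itself follows from one application of the maximum principle. The covering surface is then given by a formula, with no continuation in time, and a second application of the maximum principle shows that no holes appear on it.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General}

This paper concerns the global existence theorem of Gustafsson and Lin \cite[Theorem~7.1]{GL14} for the Polubarinova-Galin equation
$$
\re\big[\dot f(\zeta,t)\,\overline{\zeta f'(\zeta,t)}\big]=q(t)\qquad(|\zeta|=1).
$$
Here $f(\cdot,t)$ parametrizes, by the unit disk $\D$, a blob of fluid fed by a source of strength $q(t)\geq 0$ at the origin. A solution which loses univalence cannot remain locally univalent forever \cite{GL13}, so one lets the fluid spread, in a weak sense, over a branched covering surface of the plane. The theorem says that this surface can be chosen so that the fluid region is always simply connected.

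In \cite{GL14} the theorem depends on the following conjecture: {\it if $g$ is analytic on $\overline\D$, then the weak solution for the weight $|g|^2$ which starts from $\D$ is star-shaped for small times.} The problem lies with the zeros of $g$ on $\partial\D$, and is traced there to Sakai \cite{Sa88}. It remains a conjecture in \cite{GLR18} and, to our knowledge, in the monograph \cite{GL21}. Granting it, Gustafsson and Lin enlarge the surface step by step along with the solution. They have to pass through limits of such steps, for which they use two lemmas on meromorphic continuation. To return to the plane they prove that partial balayage is compatible with covering maps.

We take a single short step, up to a time $T$, and prove the conjecture in doing so. With $F=f(\cdot,T)$ and $N$ a large integer, the surface for all times is then the unit disk with the covering map
\begin{equation}\label{p}
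p=F\circ W,\qquad W(z)=\Big(1+\frac1N\Big)z+\sum_{j=1}^\infty N^{-j}z^{N^{3j}}.
\end{equation}
The lacunary series supplies so much area that the fluid never reaches the edge of the surface. Conformally, however, the surface is hardly larger than the fluid region at time $T$. A strict inequality valid at time $T$ therefore persists for all later times, and this inequality rules out holes.

Several ideas come from earlier work. Applying the maximum principle to $r\partial_ru$, with $u$ the potential of the flow, was proposed in \cite[Section~7]{GL14}. What we add is a zero order term, together with the removal of a disk around the source. Lemma~\ref{lem:T} uses the classical reflection by a Schwarz function, as in \cite{AS76}. Filling in the holes, mapping to the disk and increasing the source is the method of Hedenmalm, Shimorin and Olofsson \cite{HS02}, \cite[Section~4]{HO05}. They treat flows starting from the empty set, with strictly positive weights, and rely on Sakai's regularity theorem \cite{Sa91} and on positivity of biharmonic Green's functions. We use instead a level curve of $u$ and the identity (\ref{DeltaV}), which is of the type found in Duffin \cite{Du61}. Apart from textbook analysis, our proof uses only the basic existence theorem for partial balayage, stated in Section~\ref{sec:weak}.

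\subsection{Contents of paper}

Section~\ref{sec:prep} contains routine material on weak solutions. Section~\ref{sec:short} treats small times and proves the conjecture. The main theorem is stated and proved in Section~\ref{sec:global}.

\section{Preparatory material}\label{sec:prep}

\subsection{List of notations}

\begin{itemize}
\item $\D(a,r)$ is the open disk with center $a$ and radius $r$, and $\D=\D(0,1)$.
\item $m$ is area measure. A density $\nu$ is identified with the measure $\nu m$.
\item $\ell(z)=\log(1/|z|)$, so that $\Delta\ell=-2\pi\delta_0$.
\item $\partial_r$ is the radial derivative. We have $\Delta(r\partial_r u)=(r\partial_r+2)\Delta u$.
\item $\mathcal O_{\rm norm}(\overline\D)$ is the set of functions $f$ analytic near $\overline\D$ with $f(0)=0$, $f'(0)>0$. Riemann maps are normalized in the same way.
\end{itemize}

\subsection{Weak solutions and balayage}\label{sec:weak}

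Let $p:\M\to\C$ be a nonconstant analytic function on a Riemann surface, let $p(\tilde 0)=0$, and let $\tilde m=|p'|^2m$ be the pull-back of $m$. Put $Q(t)=\int_0^tq(s)\,ds$.

\begin{definition}
An increasing family of relatively compact open sets $D(t)\subset\M$, $t\geq0$, is a {\bf weak solution} if
$$
\int_{D(t)\setminus D(s)}h\,d\tilde m\geq 2\pi\big(Q(t)-Q(s)\big)h(\tilde 0)\qquad(s<t)
$$
for all $h$ which are subharmonic and $\tilde m$-integrable in $D(t)$.
\end{definition}

As is well known, $D(0)$ determines the solution up to null sets. Time enters only through $Q$, so in all proofs we take $Q(t)=t$.

We shall use the following standard result on the obstacle problem; see \cite{GS94}, \cite{GR18}. Let $\mu=c\delta_0+\nu$, where $c\geq0$ and $\nu\geq0$ is bounded with compact support. Let $0\leq\lambda\leq L$, with $\lambda$ equal to the constant $L>0$ outside a compact set. Then there is a smallest function $u\geq0$ on $\C$ with $\mu+\Delta u\leq\lambda$. It has compact support, and
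\begin{equation}\label{bal}
\Delta u=(\lambda-\mu)\chi_{\{u>0\}}.
\end{equation}
(Adding $L-\lambda$ to both $\mu$ and $\lambda$ reduces this to the case of constant $\lambda$.) The measure ${\rm Bal}(\mu,\lambda)=\mu+\Delta u$ is the {\bf partial balayage} of $\mu$ to $\lambda$.

\subsection{Potentials}

Let now $\M$ be a disk centered at $\tilde0=0$, put $w=|p'|^2$, and let $D(0)\Subset\M$ be a domain containing $0$. By the {\bf potential} at time $t>0$ we mean a function $u_t\geq0$, with compact support in $\M$, such that
\begin{equation}\label{pot}
\Delta u_t=w\chi_{D(t)\setminus D(0)}-2\pi t\delta_0,\qquad\text{where } D(t)=\{u_t>0\}.
\end{equation}
We set $u_0=0$. The function $u_t-t\ell$ is subharmonic and $C^1$, and $\nabla u_t=0$ outside $D(t)$. By the maximum principle, $D(t)\supset D(0)$ and all the sets $\{u_t>\varepsilon\}$, $\varepsilon\geq0$, are connected. If $s\leq t$, then $u_s-u_t$ is subharmonic in $D(s)$, so $u_s\leq u_t$. In particular the potential is unique.

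\begin{lemma}\label{lem:annulus}
Let $A=\{a<|z|<b\}\Subset\M$ be disjoint from $D(0)$. If $m(A)\inf_Aw\geq2\pi t$, then $u_t$ exists and $D(t)\subset\D(0,b)$.
\end{lemma}

\begin{proof}
Take $\mu=2\pi t\delta_0$, and let $\lambda$ be $w\chi_{\C\setminus D(0)}$ in $\D(0,b)$ and a large constant elsewhere. The function
$$
z\mapsto\frac t{m(A)}\int_A\log^+|x/z|\,dm(x)
$$
has Laplacian $2\pi t\chi_A/m(A)-\mu\leq\lambda-\mu$ and vanishes for $|z|\geq b$. Hence the smallest function $u$ vanishes there too, and (\ref{bal}) becomes (\ref{pot}).
\end{proof}

The next lemma, applied to $E=u_t-u_s$, shows that the sets $D(t)$ in (\ref{pot}) form a weak solution. For $w=1$ it is classical \cite{Sa82}. We include a proof because $w$ may have zeros.

\begin{lemma}\label{lem:qi}
Let $E\geq0$ have compact support in $\M$, and let $\Delta E=w\chi_B-2\pi\tau\delta_0$ with $\tau>0$. Then $\int_Bhw\,dm\geq2\pi\tau h(0)$ whenever $h$ is subharmonic and $wm$-integrable in an open set containing $B\cup\{E>0\}$.
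\end{lemma}

\begin{proof}
If $|\Delta E|\leq L$ in $\D(z,2r)$, then Harnack's inequality and the interior gradient estimate give $E+r|\nabla E|\leq C(E(z)+Lr^2)$ on $\overline{\D(z,r)}$. Near a point $a\in\partial\{E>0\}$ the weight $w$ is comparable to $|z-a|^{2d}$ for some $d\geq0$. Using the estimate with center $a$ we get $E(z)\leq C|z-a|^2w(z)$. Using it next with center $z$ and $r^2=E(z)/w(z)$, so that $L\leq Cw(z)$, we get
\begin{equation}\label{grad}
|\nabla E|^2\leq CEw
\end{equation}
near $a$. By compactness this holds near all of $\partial\{E>0\}$.

Choose a smooth $\eta\geq0$ with $\eta(s)=0$ for $s\leq1$ and $\eta(s)=s$ for $s\geq2$. Then $E_\varepsilon=\varepsilon\eta(E/\varepsilon)\geq0$ has compact support in $\{E>0\}$, and $\Delta E_\varepsilon=\beta_\varepsilon-2\pi\tau\delta_0$ with
$$
\beta_\varepsilon=\eta'(E/\varepsilon)\,w\chi_B+\varepsilon^{-1}\eta''(E/\varepsilon)|\nabla E|^2 .
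$$
Mollifying $h$ and integrating by parts gives $\int h\beta_\varepsilon\,dm\geq2\pi\tau h(0)$. By (\ref{grad}), $|\beta_\varepsilon|\leq Cw$ for small $\varepsilon$. Also $\beta_\varepsilon\to w\chi_B$ almost everywhere, since $\Delta E=0$ almost everywhere on $\{E=0\}$. The lemma follows by dominated convergence.
\end{proof}

\begin{lemma}\label{lem:pole}
Let $0<\rho<1$ and $\tau>0$, and suppose that
$$
\Delta k=-2\pi\tau\delta_0,\qquad 0\leq k\leq\tau\big(\ell+\log(1/\rho)\big)\qquad\text{in }\D(0,\rho).
$$
As $\rho\to1$, the function $k/\tau-\ell$ and its gradient tend to zero on compact subsets of $\D$, uniformly in $k$ and $\tau$.
\end{lemma}

\begin{proof}
This function is harmonic in $\D(0,\rho)$, and by the maximum principle its modulus is at most $\log(1/\rho)$.
\end{proof}

\section{Star-shapedness for small times}\label{sec:short}

Let $f_0$ be nonconstant and analytic near $\overline\D$, and put $g=f_0'$. Fix $R>1$ such that $g$ is analytic on $|z|\leq R$ and has no zeros in $1<|z|\leq R$. In this section $\M=\D(0,R)$, $w=|g|^2$ and $D(0)=\D$. The following is the conjecture of \cite{GL14}.

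\begin{proposition}\label{prop:star}
There is $T>0$ such that, for $0<t\leq T$, the potential $u_t$ exists, $D(t)\supset\overline\D$, and $D(t)$ is star-shaped with respect to the origin.
\end{proposition}

\begin{proof}
Write $g=g_1\prod_j(z-a_j)$, where $|a_j|\leq1$ and $g_1\neq0$ on $|z|\leq R$. Since $\re\frac z{z-a_j}>0$ for $|z|>1$, there is $\kappa>0$ with
$$
r\partial_r\log w=2\re\frac{zg'}g\geq-\kappa\qquad(1<|z|<R).
$$
So if $\lambda=w\chi_{\{|z|>1\}}$, then $r^\kappa\lambda$ increases along rays, that is, $(r\partial_r+\kappa)\lambda\geq0$ as a distribution. Put
$$
v=r\partial_ru_t+\kappa u_t .
$$
This function is continuous off the origin and vanishes outside $D(t)$. It is subharmonic in $D(t)\setminus\{0\}$, where $\Delta v=(r\partial_r+2+\kappa)\lambda\geq0$.

Fix $r_0<1$ with $\kappa\log(1/r_0)<1$. Given $\rho<1$, Lemma~\ref{lem:annulus} shows that for all small $t$ the potential exists and $D(t)\subset\D(0,1/\rho)$. Then $u_t\leq t(\ell+\log(1/\rho))$ in $\D$ by the maximum principle. By Lemma~\ref{lem:pole},
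$$
v/t\to-1+\kappa\log(1/r_0)<0\qquad\text{uniformly on }|z|=r_0,\text{ as }t\to0 .
$$
For small $t$ the maximum principle now gives $v\leq0$ for $|z|\geq r_0$. Thus $r^\kappa u_t$ decreases along rays there, and $D(t)$ is star-shaped. By the strong maximum principle,
\begin{equation}\label{vneg}
v<0\qquad\text{in }D(t)\setminus\D(0,r_0).
\end{equation}
Finally, $u_t\geq t\ell$ in $\D$. Hence $u_t$ and $\nabla u_t$ cannot both vanish at a point of $\partial\D$, and $\overline\D\subset D(t)$.
\end{proof}

For later times we shall use, in place of $r\partial_r+\kappa$, the operator
$$
\V H=(1-r^2)\Delta H+4r\partial_rH .
$$
Direct differentiation gives
\begin{equation}\label{DeltaV}
\Delta\V H=(1-r^2)\Delta^2H+4\Delta H .
\end{equation}
So $\V H$ is subharmonic in any part of $\D$ where $\Delta H$ is the squared modulus of an analytic function.

\begin{lemma}\label{lem:T}
Let $\varphi:\D\to D(T)$ be the Riemann map, and put $F=f_0\circ\varphi$, $U=u_T\circ\varphi$. Then $F$ is analytic near $\overline\D$, $F'\neq0$ on $\partial\D$, and $\V U<0$ on $|\zeta|=r_1$ for every $r_1<1$ close enough to $1$.
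\end{lemma}

\begin{proof}
By (\ref{pot}), $\bar f_0-4(\partial_zu_T)/g$ is analytic in $D(T)\setminus\overline\D$. Its composition $S$ with $\varphi$ is analytic in an annulus $s<|\zeta|<1$, where
$$
4\partial_\zeta U=F'\cdot(\bar F-S),\qquad \bar F-S\to0\quad\text{as }|\zeta|\to1 .
$$
Thus $\im(F+S)$ and $\re(F-S)$ tend to zero at $\partial\D$. By Schwarz reflection, $F$ and $S$ extend analytically across $\partial\D$. Differentiating $S=\bar F$ along the circle gives $\zeta S'=-\overline{\zeta F'}$, so
$$
\partial_r(\bar F-S)=2\,\overline{\zeta F'}\qquad\text{on }\partial\D .
$$
With $t=T$, the function $v\circ\varphi$ is subharmonic and, by (\ref{vneg}), negative near $\partial\D$. The maximum principle gives $c>0$ such that, near $\partial\D$,
$$
c\,\ell\leq-v\circ\varphi\leq R\,|\nabla u_T|\circ\varphi\leq C|\bar F-S| .
$$
Hence $F'\neq0$ on $\partial\D$. Finally,
$$
\V U=(1-r^2)|F'|^2+2\re\big[\zeta F'\cdot(\bar F-S)\big]
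$$
vanishes on $\partial\D$, and its radial derivative there is $-2|F'|^2+4|F'|^2>0$.
\end{proof}

\section{Global simply connected weak solutions}\label{sec:global}

The following is Theorem~7.1 of \cite{GL14}, with the conjecture removed from its hypotheses.

\begin{theorem}\label{thm:main}
Let $f(\cdot,0)\in\mathcal O_{\rm norm}(\overline\D)$, and let $q\geq0$ be locally integrable on $[0,\infty)$. There are a Riemann surface $\M$, a nonconstant analytic function $p:\M\to\C$ and a point $\tilde0\in p^{-1}(0)$ with these properties.
\begin{itemize}
\item[(i)] $f(\cdot,0)=p\circ\tilde f(\cdot,0)$ for a univalent $\tilde f(\cdot,0):\D\to\M$ with $\tilde f(0,0)=\tilde0$.
\item[(ii)] The weak solution $\tilde\Omega(t)$ on $\M$ starting from $\tilde\Omega(0)=\tilde f(\D,0)$ exists and is simply connected for all $t\geq0$.
\item[(iii)] Let $\tilde f(\cdot,t)$ map $\D$ conformally onto $\tilde\Omega(t)$, and let $\nu_t(z)$ be the number of times $f(\cdot,t)=p\circ\tilde f(\cdot,t)$ takes the value $z$ in $\D$. Then ${\rm Bal}(\nu_tm,m)=\chi_{\Omega(t)}m$, where $\{\Omega(t)\}$ is a weak solution on $\C$.
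\end{itemize}
\end{theorem}

Apply Section~\ref{sec:short} to $f_0=f(\cdot,0)$, and fix $r_1<1$ such that
\begin{equation}\label{r1}
\varphi^{-1}(\overline\D)\subset\D(0,r_1),\qquad \V U<0\quad\text{on }|\zeta|=r_1 .
\end{equation}
From now on $\M=\D$, $\tilde0=0$, and $p=F\circ W$ as in (\ref{p}). Since
\begin{equation}\label{W}
|W(z)-z|\leq3/N\qquad(z\in\D),
\end{equation}
$p$ is defined for large $N$.

On $|z|\leq1-\frac1{2N}$ the series in (\ref{p}) and its derivative are bounded by $2\sum_jN^{2j}\exp(-N^{3j-1}/2)=o(1/N)$. So for large $N$ we have $\re W'>0$ on this disk, which makes $W$ univalent there, and $|W|>1$ on its boundary. Let $\iota$ be the resulting branch of $W^{-1}$ near $\overline\D$, and put
$$
J=\iota\circ\varphi^{-1}:D(T)\to\M,\qquad \tilde\Omega(0)=J(\D).
$$
Then $J$ is univalent, $J(0)=0$ and $p\circ J=f_0$. We write $\tilde u_t$ for the potentials on $\M$ with initial domain $\tilde\Omega(0)$, and $\tilde\Omega(t)=\{\tilde u_t>0\}$ for $t>0$. Two lemmas describe these sets.

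\begin{lemma}\label{lem:exist}
If $N$ is large, $\tilde u_t$ exists for all $t>0$. For $t\leq T$ we have $\tilde\Omega(t)=J(D(t))$. Moreover $\tilde\Omega(T)\supset\D(0,1-3/N)$, and $\tilde u_T=U\circ W$ in $\tilde\Omega(T)$.
\end{lemma}

\begin{proof}
The annulus $A_j=\{1/4<|z|^{N^{3j}}<1/2\}$ is disjoint from $\iota(\D)$ and has area at least $N^{-3j}$. On it the $j$th term of the series dominates:
$$
|zW'(z)|\geq\frac{N^{2j}}4-2-\sum_{1\leq i<j}N^{2i}-N^{2j}\sum_{i\geq1}N^{2i}2^{-N^{3i}}\geq\frac{N^{2j}}8
$$
for all $j\geq1$, if $N$ is large. By (\ref{W}), $W(A_j)$ lies within $4/N$ of $\partial\D$, where $|F'|\geq c>0$. Therefore $m(A_j)\inf_{A_j}|p'|^2\geq c^2N^j/64$. This tends to infinity with $j$, so Lemma~\ref{lem:annulus} applies for every $t$.

For $t\leq T$, the function $u_t\circ J^{-1}$ satisfies (\ref{pot}) in $\iota(\D)$ by conformal invariance. It vanishes together with its gradient on the analytic curve $\iota(\partial\D)$, because $\varphi'=F'/(g\circ\varphi)$ is bounded near $\partial\D$. Extended by zero, it is therefore $\tilde u_t$. In particular $\tilde\Omega(T)=\iota(\D)$, which contains $\D(0,1-3/N)$ by (\ref{W}).
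\end{proof}

\begin{lemma}\label{lem:holes}
If $N$ is large, $\tilde\Omega(t)$ is simply connected for all $t>T$.
\end{lemma}

\begin{proof}
Put $\rho=1-4/N$. Suppose that, for some $t>T$, a Jordan curve $\gamma\subset\tilde\Omega(t)$ surrounds a zero of $\tilde u_t$. We derive a contradiction once $N$ exceeds a bound which does not depend on $t$ or $\gamma$.

{\it Passing to the disk.} By (\ref{r1}) and (\ref{W}) we may assume that $r_1<\rho$ and $\tilde\Omega(0)\Subset\D(0,\rho r_1)$. Then $\tilde u_t$ is smooth in $\tilde\Omega(t)\setminus\D(0,\rho)$. By Sard's theorem it has a regular value $\varepsilon>0$ smaller than its minimum on $\gamma\cup\overline{\D(0,\rho)}$. The outer boundary curve of the connected set $\{\tilde u_t>\varepsilon\}$ encloses a smooth Jordan domain $G\Subset\D$, which contains $\gamma$ and $\D(0,\rho)$. Let $\Psi:\D\to G$ be the Riemann map. The maximum and minimum principles for $\Psi(\zeta)/\zeta$ give
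\begin{equation}\label{Psi}
\rho|\zeta|\leq|\Psi(\zeta)|\leq|\zeta| .
\end{equation}
Put $u=\tilde u_t\circ\Psi$ and $\omega=|(p\circ\Psi)'|^2$. Then $\partial_ru\leq0$ on $\partial\D$, and $K=\{u=0\}$ is a nonempty compact subset of $\{\rho<|\zeta|<1\}$.

{\it Filling the holes.} Let $P\geq0$ solve $-\Delta P=\omega\chi_K$ in $\D$, with $P=0$ on $\partial\D$. Let $c\geq0$ be the maximum of $P/\ell$ on $K$, attained at $a\in K$. The function $c\ell-P$ is superharmonic in $\D\setminus K$, nonnegative on $K$ and zero on $\partial\D$. Hence it is nonnegative in $\D$. It follows that $H=u+c\ell-P$ satisfies
$$
H\geq u\geq0,\qquad H(a)=0,\qquad \partial_rH\leq0\quad\text{on }\partial\D .
$$
Moreover $\Delta H=\omega$ outside $\Psi^{-1}(\tilde\Omega(0))\Subset\D(0,r_1)$. So by (\ref{DeltaV}), $\V H$ is subharmonic in the annulus $r_1<|\zeta|<1$. It is continuous on the closed annulus and $\V H\leq0$ on $\partial\D$. Since $\nabla H(a)=0$,
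$$
\V H(a)=(1-|a|^2)\,\omega(a)\geq0 .
$$
This contradicts the strong maximum principle if $\V H<0$ on $|\zeta|=r_1$.

{\it The inner circle.} By (\ref{Psi}), $\Psi$ maps $\D(0,\rho)$ into $\tilde\Omega(T)$. In that disk we can therefore write
$$
H=U\circ W\circ\Psi+k,\qquad k=(\tilde u_t-\tilde u_T)\circ\Psi+c\ell-P\geq0,
$$
and $\Delta k=-2\pi\tau\delta_0$ there, with $\tau=t-T+c>0$. The maximum principle on $\M=\D$ gives $\tilde u_t-\tilde u_T\leq(t-T)\ell$. With (\ref{Psi}) this yields $k\leq\tau(\ell+\log(1/\rho))$. By Lemma~\ref{lem:pole}, $\V k=4r\partial_rk=\tau(-4+o(1))$ on $|\zeta|=r_1$ as $N\to\infty$. By (\ref{W}), (\ref{Psi}) and $\Psi'(0)>0$, the map $W\circ\Psi$ tends to the identity, with its derivatives, on compact subsets of $\D$. Altogether,
$$
\V H=\V U+o(1)+\tau\big(-4+o(1)\big)\qquad\text{on }|\zeta|=r_1,
$$
where both error terms are uniform in $t$, $\gamma$ and $\varepsilon$. By (\ref{r1}) this is negative for large $N$.
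\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a large $N$. Part (i) holds with $\tilde f(\cdot,0)=J|_\D$. By Lemmas~\ref{lem:exist} and~\ref{lem:qi}, the sets $\tilde\Omega(t)$ form a weak solution for all $t\geq0$. They are simply connected by Proposition~\ref{prop:star} for $t\leq T$, and by Lemma~\ref{lem:holes} for $t>T$. This proves (ii).

For (iii), note that $\nu_t(z)$ counts the points of $\tilde\Omega(t)\Subset\M$ above $z$. So $\nu_t$ is bounded, has compact support and increases with $t$. Let $e_t\geq0$ be the smallest function with $\nu_t+\Delta e_t\leq1$. Since $\nu_t$ is integer valued, (\ref{bal}) gives
$$
\nu_t+\Delta e_t=\chi_{\Omega(t)},\qquad\text{where }\Omega(t)=\{e_t>0\}\cup p(\tilde\Omega(t)).
$$
Let $s<t$. Minimality gives $e_s\leq e_t$, so $\Omega(s)\subset\Omega(t)$. Put
$$
k(z)=\sum_{p(x)=z}(\tilde u_t-\tilde u_s)(x),
$$
counting multiplicities. This function is nonnegative, continuous off the origin and zero outside $p(\tilde\Omega(t))$. Testing (\ref{pot}) against $\theta\circ p$, with $\theta\in C_c^\infty(\C)$, shows that $\Delta k=\nu_t-\nu_s-2\pi(t-s)\delta_0$. Hence $\nu_s+\Delta(e_t+k)\leq1$, and minimality gives $E=e_t+k-e_s\geq0$. This $E$ vanishes outside $\Omega(t)$, and
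$$
\Delta E=\chi_{\Omega(t)\setminus\Omega(s)}-2\pi(t-s)\delta_0 .
$$
Now Lemma~\ref{lem:qi}, with $w=1$ on a large disk, proves (iii). The conclusion is unaffected if each $\Omega(t)$ is replaced by the largest open set which agrees with it almost everywhere.
\end{proof}

\begin{remark}
The normalized maps $f(\cdot,t)$ belong to $\mathcal O_{\rm norm}(\overline\D)$ for all $t>0$. Indeed, $\bar p-4(\partial_z\tilde u_t)/p'$ is analytic in $\tilde\Omega(t)$ outside a compact subset, and $(\partial_z\tilde u_t)/p'\to0$ at the boundary by (\ref{grad}). So the reflection in the proof of Lemma~\ref{lem:T} applies.
\end{remark}

\begin{remark}
The surface in the theorem is far from unique. The procedure of \cite{GL14} adds a branch point only when a zero of $f'$ reaches the unit circle, whereas (\ref{p}) has infinitely many branch points, all placed in advance. We make no claim about how few would suffice.
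\end{remark}

\end{document}
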